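\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\EE}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}

\title{Complex eigenvalues of Hoppe's two-matrix model\\ at general coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the large $N$ eigenvalue distribution of $X+iY$ in Hoppe's two-matrix model at every coupling $g$. It solves a convex variational problem on a line. The eigenvalues fill a disk whose squared radius is the top eigenvalue of a Cauchy kernel, and their density is analytic inside the disk and jumps at its boundary. At strong coupling we find the leading corrections to the hemisphere distribution: a logarithmic shift in the bulk, and a boundary layer of relative width $g^{-4/9}$ whose outer edge is fixed by the first zero of the Airy function. Neither appears in the rotationally invariant lift of the one-matrix distribution.
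\end{abstract}

\section{Introduction}

Integrals over Hermitian matrices coupled through commutators arise in the physics of membranes and D-branes, and they give the simplest examples of a geometry emerging from matrices. That geometry is read off from a joint eigenvalue distribution, which exists only when the matrices commute. One would like to know what replaces it at finite coupling.

Hoppe's model \cite{Hoppe} is the natural place to ask. The eigenvalue distribution of either one of its matrices $X,Y$ is known at all couplings \cite{Hoppe,KKN}. At strong coupling the matrices nearly commute and their joint distribution is a hemisphere \cite{BHH,OF}. This leading order picture has recently been extended to sources and to general potentials \cite{GMV,MV}.

Filev and O'Connor \cite{FO} followed the one-matrix distribution from weak to strong coupling and lifted it to a rotationally invariant distribution in the plane. As they stress, the lift becomes an eigenvalue distribution only at infinite coupling. They also point out that $\Phi=X+iY$ has eigenvalues at every coupling, but they do not compute the distribution of these. Ensembles with a penalty on $[\Phi,\Phi^\dagger]$ have since been simulated in \cite{FRSZ}. We know of no analytic determination of the distribution at finite coupling, and we give one here.

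Write $R=(3\pi/2g)^{1/3}$ for the radius of the hemisphere. Our main results are the following.
\begin{itemize}
\item At every $g$ the eigenvalues of $\Phi$ have a limiting distribution, given exactly in terms of the one-matrix distribution by a convex problem (Theorem \ref{thm:main}).
\item They fill a disk and have no outliers. The squared radius $r_g^2$ is the top eigenvalue of the kernel $1/(1+ig(x-y))$. The density is analytic and at least $1/\pi$ up to the boundary.
\item At weak coupling $r_g^2=1-\frac12g^2+\frac32g^4+\dots$, and the density first fails to be uniform at order $g^4$ (Theorem \ref{thm:weak}).
\item At strong coupling the hemisphere is raised by $\pi^{-3}\log(gR)$ in the bulk. The disk ends at $r_g\simeq R\,[1-\frac\alpha2(gR)^{-2/3}]$, where $-\alpha$ is the first zero of the Airy function, and the density there grows as $g^{4/9}$. We also obtain the profile of the boundary layer (Theorem \ref{thm:strong}).
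\end{itemize}

We use the Hermitization method \cite{Girko,FZ}. For matrices with a non-negative variance profile it leads to a Dyson equation, and to a disk with an analytic density and a jump \cite{CHNR,AEK,AK}. A related treatment of the logarithmic potential of matrix-valued semicircular elements is in \cite{Kargin}. Those results rest on the positivity of the variances. Here the auxiliary third matrix of \cite{Hoppe,KKN} produces a \emph{complex} profile. Our main observation is that this profile is positive definite as a kernel and obeys a rank one identity, and that these two facts can replace positivity.

The paper is arranged as follows. Section 2 sets up the model and its Wick rule. Section 3 solves it at general coupling. Sections 4 and 5 treat weak and strong coupling, and section 6 compares the results with the lift. Two appendices exclude outliers and estimate the one-matrix distribution at strong coupling.

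\section{The two-matrix model}

Let $g>0$. The $N\times N$ Hermitian matrices $X,Y$ have a probability density proportional to
\begin{equation}\label{model}
e^{-N\tr(X^2+Y^2-g^2[X,Y]^2)}=e^{-N\tr(\Phi\Phi^\dagger+\frac{g^2}{4}[\Phi,\Phi^\dagger]^2)},\qquad \Phi=X+iY .
\end{equation}

\subsection{The 1D distribution}

After $Y$ is integrated out, the eigenvalues of $X$ have the weight
\begin{equation}\label{gas}
\exp\Big(-N\sum_ix_i^2-\sum_{i<j}\Xi(x_i-x_j)\Big),\qquad \Xi(u)=\log\Big(1+\frac1{g^2u^2}\Big).
\end{equation}
We quote one result about it, from \cite{GZ} and \cite[section 7]{GMS}. The empirical measure $\rho_N$ of \eqref{gas} obeys a large deviation principle with speed $N^2$ and good rate function $\mathcal I-\min\mathcal I$, where
\[
\mathcal I(\rho)=\int x^2d\rho+\frac12\iint\Xi(x-y)\,d\rho\,d\rho .
\]
The Fourier transform of $\Xi$ is positive, so the minimiser $\rho$ is unique and even. Hence $\rho_N$ leaves any given weak neighbourhood of $\rho$ with probability at most $e^{-cN^2}$. The measure $\rho$ is the one-matrix distribution studied in \cite{Hoppe,KKN,FO}.

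The function $x^2+\Xi*\rho$ is constant $\rho$-almost everywhere and $\Xi\ge0$, so the support $K$ of $\rho$ is compact. Varying $\rho$ along a polynomial vector field $h$ gives
\begin{equation}\label{loop}
2\int xh\,d\rho=\iint\frac{h(x)-h(y)}{x-y}\,\frac{d\rho(x)\,d\rho(y)}{1+g^2(x-y)^2}.
\end{equation}
For $h=x^{2n-1}$ the difference quotient is non-negative. Dropping the last denominator bounds the moments $m_{2n}$ of $\rho$ recursively by those of the semicircle at $g=0$. Therefore $K\subset[-\sqrt2,\sqrt2]$.

\subsection{Three matrix realization}

The weight \eqref{model} is proportional to
\[
\int dZ\,\exp\big(-N\tr(Z^2+\Phi\Phi^\dagger+igZ[\Phi,\Phi^\dagger])\big),
\]
with $Z$ Hermitian. The joint integral converges absolutely. In a basis where $Z={\rm diag}(x_i)$, the action for $\Phi$ is $N\sum_{i,j}(1+ig(x_i-x_j))|\Phi_{ij}|^2$. Its Gaussian determinant combines with the Vandermonde factor to give \eqref{gas} again.

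We obtain an exact rule at finite $N$. The expectation of a $U(N)$ invariant polynomial in $\Phi,\Phi^\dagger$ is its Wick sum with the only contraction
\begin{equation}\label{wick}
\Phi_{ij}\overline{\Phi_{kl}}\ \longmapsto\ \frac1N\delta_{ik}\delta_{jl}S(x_i,x_j),\qquad S(x,y)=\frac1{1+ig(x-y)},
\end{equation}
averaged over \eqref{gas}. A connected ribbon graph of genus $\mathsf h$ joining $m$ traces contributes $N^{2-2\mathsf h-m}$ times an integral of a product of kernels $S$ against $\rho_N$. Since $S$ is continuous and $|S|\le1$, these integrals are bounded and converge in probability to the same integrals against $\rho$.

The profile $S$ is a Gram kernel. In $\mathcal H=L^2(0,\infty)$, with the inner product antilinear in its first argument, the unit vectors
\[
e_x(p)=e^{-p/2+igpx}
\]
satisfy $\ip{e_x}{e_y}=S(x,y)$ and $\|e_x-e_y\|\le\sqrt2\,g|x-y|$. For $\varphi\in\mathcal H$ and real $w\in C(K)$ define
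\[
A_\varphi(x)=\ip{e_x}{\varphi},\qquad T_w=\int w(x)\,|e_x\rangle\langle e_x|\,d\rho(x).
\]
For $w>0$ the operator $T_w$ is non-negative with trace $\int w\,d\rho$. We write $\lambda(w)=\|T_w\|$. The non-zero eigenvalues of $T_1$ are those of the kernel $S$ on $L^2(\rho)$.

\section{2D distribution at general coupling}

\begin{theorem}\label{thm:main}
Let $g>0$ and $r_g^2=\lambda(1)$.

\noindent{\rm(a)} For every $t\ge0$,
\begin{equation}\label{U}
U(t):=\max_{\varphi\in\mathcal H}\Big\{\int\log(t+|A_\varphi|^2)\,d\rho-\|\varphi\|^2\Big\}
=\min_{w>0,\ \lambda(w)\le1}\int(tw-1-\log w)\,d\rho .
\end{equation}
The minimiser $w_t$ is unique, and the maximiser $\varphi_t$ is unique up to a phase. They are characterised by
\begin{equation}\label{opt}
\frac1w=t+|A_\varphi|^2,\qquad T_w\varphi=\varphi,\qquad\lambda(w)\le1 .
\end{equation}
The maximiser vanishes exactly when $t\ge r_g^2$.

\noindent{\rm(b)} As $N\to\infty$ the empirical eigenvalue distribution of $\Phi$ converges weakly, in probability, to the rotationally invariant measure $\mu_g$ with
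\begin{equation}\label{mass}
\mu_g(|\zeta|^2\le t)=F(t):=tU'(t)=1-\|\varphi_t\|^2 .
\end{equation}
The largest modulus of an eigenvalue converges in probability to $r_g$.

\noindent{\rm(c)} The measure $\mu_g$ has a density $\sigma(r)$ which vanishes for $r>r_g$. On $0\le r\le r_g$ it is real analytic in $r^2$ and satisfies $\sigma\ge1/\pi$. If $\psi$ is the normalised top eigenfunction of $S$ on $L^2(\rho)$, then
\begin{equation}\label{jump}
\sigma(r_g)=\Big(\pi r_g^2\int|\psi|^4d\rho\Big)^{-1}.
\end{equation}
\end{theorem}

In terms of $A=A_{\varphi_t}$, the first two conditions in \eqref{opt} form a single integral equation,
\[
A(x)=\int\frac{d\rho(y)}{1+ig(x-y)}\,\frac{A(y)}{t+|A(y)|^2},
\]
and the third selects the correct solution. The rest of this section proves the theorem, except for the absence of outliers, which is shown in appendix A.

\subsection{The Cauchy kernel}

\begin{lemma}\label{lem:cauchy}
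Let $w>0$ and $b=\int we_x\,d\rho$. The non-zero eigenvalues of $T_w$ are simple. If $\lambda(w)<1$ and $\Gamma=(1-T_w)^{-1}$, then
\begin{equation}\label{ident}
\tr T_w\Gamma=\int w\,d\rho+\ip{b}{\Gamma b},\qquad\|\Gamma e_x\|=|1+\ip{e_x}{\Gamma b}|\quad(x\in K).
\end{equation}
\end{lemma}

\begin{proof}
Let $T_wf=sf$ with $s>0$ and $\|f\|=1$. Then $f=\int ue_y\,d\rho$ with $u=wA_f/s$. Integrate the identity
\[
1=S(x,y)+ig(x-y)S(x,y)
\]
against $\overline{u(x)}u(y)\,d\rho\,d\rho$. The terms in $x$ and in $y$ both equal $s^{-1}\int xw|A_f|^2d\rho$, and they cancel. Thus $|\int u\,d\rho|=\|f\|$, that is,
\[
|\ip bf|=s .
\]
No such eigenvector is orthogonal to $b$, so $s$ is simple.

If $T_wf=0$ then $A_f=0$ on $K$, so $b$ is orthogonal to $\ker T_w$. Hence $\ip b{\Gamma b}=\sum_js_j^2/(1-s_j)$, summed over the eigenvalues. Adding $\int w\,d\rho=\sum_js_j$ gives the first identity. Its variation with respect to $w(x)$ is the square of the second.
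\end{proof}

\subsection{The regulated problem}

Fix $t\ge0$ and $\eta>0$. On the open convex set $\{w>0,\ \lambda(w)<1\}\subset C(K)$ consider
\[
D(w)=\int(tw-1-\log w)\,d\rho+\eta^2\tr T_w\Gamma .
\]
This functional is strictly convex. It therefore has at most one critical point, which solves
\begin{equation}\label{reg}
\frac1{w(x)}=t+\eta^2\|\Gamma e_x\|^2 .
\end{equation}
We show that a solution exists and is real analytic in $\eta\in(0,\infty)$.

Multiplying \eqref{reg} by $w$ and integrating gives $1\ge\eta^2\lambda/(1-\lambda)^2$. Separating the cases $\lambda\ge\frac12$ and $\lambda\le\frac12$, we find
\begin{equation}\label{apriori}
\eta^2\|\Gamma\|^2\le C_\eta:=\max(2,4\eta^2),\qquad t+\eta^2\le\frac1w\le t+C_\eta .
\end{equation}
By \eqref{reg}, $1/w$ is also Lipschitz with constant at most $2\sqrt2\,gC_\eta$. So the solutions with $\eta$ in a compact subset of $(0,\infty)$ form a compact subset of the domain of $D$.

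The linearisation of \eqref{reg} is, up to a sign, $w^{-2}$ plus an integral operator with a continuous kernel. That operator is the Hessian of the convex function $\eta^2\tr T_w\Gamma$, so it is non-negative on $L^2(\rho)$. By the Fredholm alternative the linearisation is invertible on $C(K)$.

For large $\eta$, the implicit function theorem applied to $\eta^2w$ at $\eta^{-2}=0$ gives a solution $w=\eta^{-2}(1+O(\eta^{-2}))$. Invertibility and compactness continue it analytically to all $\eta>0$. The minimum value $U_\eta(t)$ of $D$ satisfies
\begin{equation}\label{Ueta}
\frac{\partial U_\eta}{\partial(\eta^2)}=\tr T_w\Gamma,\qquad U_\eta=\log\eta^2+o(1)\quad(\eta\to\infty).
\end{equation}

\subsection{The large $N$ limit}

For $\zeta\in\mathbb C$ put $t=|\zeta|^2$, $\Phi_\zeta=\Phi-\zeta$ and
\[
U^N_\eta(\zeta)=\frac1N\log\det(\Phi_\zeta^\dagger\Phi_\zeta+\eta^2).
\]
We claim that for every $\eta>0$,
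\begin{equation}\label{conv}
\EE\,|U^N_\eta(\zeta)-U_\eta(t)|\to0 .
\end{equation}

Let $H=\left(\begin{smallmatrix}0&\Phi_\zeta\\ \Phi_\zeta^\dagger&0\end{smallmatrix}\right)$ and $H_0=-\left(\begin{smallmatrix}0&\zeta\\ \bar\zeta&0\end{smallmatrix}\right)$. For a $2\times2$ matrix function $G$ on $K$ define
\[
\Sigma[G](x)={\rm diag}\Big(\int S(x,y)G_{22}(y)\,d\rho(y),\ \int S(y,x)G_{11}(y)\,d\rho(y)\Big).
\]
Apply \eqref{wick} to one trace and to a product of two. Only non-crossing pairings within each trace survive, so $\frac1{2N}\tr H^n$ converges in mean square to $\frac12\int\tr G_n\,d\rho$. Sorting the pairings by the partner of the first letter gives
\[
G_0=1,\qquad G_{n+1}=H_0G_n+\sum_{k+l=n-1}\Sigma[G_k]G_l .
\]
Since $|S|\le1$, we have $\|G_n\|\le(|\zeta|+2)^n$. The spectral distribution of $H$ therefore converges in probability to a symmetric, compactly supported measure $\nu$.

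For large $\eta$ the series $G=-\sum_nG_n(i\eta)^{-n-1}$ solves the Dyson equation
\begin{equation}\label{dyson}
(i\eta-H_0+\Sigma[G])\,G=-1 .
\end{equation}
By contraction it is the only solution with $\sup_x\|G(x)\|\le2/\eta$.

Now take $w$ from \eqref{reg} and set $B(x)=\eta(1+\ip{e_x}{\Gamma b})$. Lemma \ref{lem:cauchy} gives $1/w=t+|B|^2$. Also
\[
\int S(x,y)\,wB\,d\rho(y)=\eta\ip{e_x}{b+T_w\Gamma b}=B(x)-\eta .
\]
As $S(y,x)=\overline{S(x,y)}$, it follows that
\[
G=w\begin{pmatrix}i\bar B&-\zeta\\-\bar\zeta&iB\end{pmatrix}
\]
solves \eqref{dyson}. Its norm is $\sqrt w\le1/\eta$, so for large $\eta$ it equals the series. Taking the trace and using \eqref{ident},
\[
\int\frac{d\nu(y)}{y^2+\eta^2}=\frac1\eta\,{\rm Re}\int wB\,d\rho=\tr T_w\Gamma .
\]
Both sides are real analytic in $\eta$, so they agree for all $\eta>0$. By \eqref{Ueta}, $\int\log(y^2+\eta^2)\,d\nu=U_\eta(t)$. The bounds on the moments of $H$ supply uniform integrability, and \eqref{conv} follows.

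\subsection{Removing the regulator}

\paragraph{The variational problem.}
For any $\varphi$, and any $w>0$ with $\lambda(w)\le1$,
\[
\log(t+|A_\varphi|^2)\le w(t+|A_\varphi|^2)-1-\log w,\qquad\int w|A_\varphi|^2d\rho\le\|\varphi\|^2 .
\]
So the first functional in \eqref{U} never exceeds the second, and they are equal exactly when \eqref{opt} holds. One solution of \eqref{opt} therefore proves \eqref{U}. Every maximiser then satisfies \eqref{opt} together with every minimiser. This fixes $w$, and by Lemma \ref{lem:cauchy} it fixes $\varphi$ up to a phase.

Let $t>0$. By \eqref{apriori} and the Lipschitz bound, the solution of \eqref{reg} converges uniformly to some $w>0$ along a sequence $\eta\to0$. The top eigenvalue of $T_w$ is simple, with unit eigenvector $f$. Along a subsequence, therefore, $\eta^2\Gamma^2\to\kappa|f\rangle\langle f|$ in norm, where $\kappa\ge0$ and $\kappa=0$ unless $\lambda(w)=1$. Then $\varphi=\sqrt\kappa f$ and $w$ solve \eqref{opt}. Since $\eta^2\tr T_w\Gamma=O(\eta)$, we also obtain $U_\eta(t)\to U(t)$.

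The choice $\varphi=0$ solves \eqref{opt} exactly when $\lambda(1/t)\le1$, that is, when $t\ge r_g^2$. The concave function $U$ has the derivative $\int w_t\,d\rho$. Multiplying the first equation of \eqref{opt} by $w$ and integrating gives $tU'=1-\|\varphi_t\|^2$.

For $t=0$, let $\varphi_0$ be a weak limit point of $\varphi_t$ as $t\to0$. Along the corresponding sequence $A_{\varphi_t}\to A_{\varphi_0}$ uniformly on $K$. By semicontinuity $\varphi_0$ is a maximiser at $t=0$, and the maximum is finite. Now $A_{\varphi_0}(x)$ is the Laplace transform of $\varphi_0$ at $z=\frac12+igx$. Suppose it vanished at a point $z_0$ of this line. Multiplying the transform by $(z+\bar z_0)/(z-z_0)$ would preserve $\|\varphi_0\|$ and increase $|A_{\varphi_0}|$, contradicting maximality. Hence $w_t\to|A_{\varphi_0}|^{-2}$ uniformly, and \eqref{opt} passes to the limit. This proves (a).

\paragraph{Small singular values.}
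Put $W=(\Phi_\zeta^\dagger\Phi_\zeta+\eta^2)^{-1}$ and $\theta=\frac\eta N\tr W$. A direct computation gives
\[
\sum_{i,j}\frac{\partial(\Phi_\zeta W)_{ij}}{\partial\Phi_{ij}}=\eta^2(\tr W)^2 .
\]
Integration by parts in \eqref{model} then gives $\EE\theta^2=\EE\frac1N\tr(\Pi\Phi_\zeta W)$, where $\Pi$ is a fixed cubic polynomial in $\Phi,\Phi^\dagger$. By \eqref{wick}, $\EE\frac1N\tr\Pi\Pi^\dagger$ is bounded in $N$. Since $\tr(W\Phi_\zeta^\dagger\Phi_\zeta W)\le\tr W$, the Cauchy--Schwarz inequality yields $(\EE\theta)^2\le C(\EE\theta/\eta)^{1/2}$. Thus $\EE\theta\le C\eta^{-1/3}$. As $\partial_\eta U^N_\eta=2\theta$,
\begin{equation}\label{wegner}
\EE\,|U^N_\eta(\zeta)-U^N_0(\zeta)|\le C\eta^{2/3},
\end{equation}
uniformly in $N$ and $\zeta$.

The empirical eigenvalue distribution of $\Phi$ is $\frac1{4\pi}\Delta_\zeta U^N_0$. Let $N\to\infty$ and then $\eta\to0$ in \eqref{conv} and \eqref{wegner}. By dominated convergence $U_0^N\to U(|\zeta|^2)$ in mean and in $L^1_{\rm loc}(\mathbb C)$. The measure $\frac1{4\pi}\Delta U(|\zeta|^2)$ has the radial mass function \eqref{mass} and total mass one. This proves the first statement of (b).

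\subsection{The density}

For $0\le t\le r_g^2$ write \eqref{opt} as
\begin{equation}\label{sys}
\frac1w=t+\kappa a,\qquad\lambda(w)=1 .
\end{equation}
Here $\kappa=1-F$, and $a=|A_f|^2\le1$, with $f$ the unit top eigenvector of $T_w$. The top eigenvalue is simple, so $\lambda$ is analytic in $w$, with gradient $a$. Its Hessian $\lambda''$ has a continuous kernel. It is non-negative because $\lambda$ is convex, and $\lambda''w=0$ because $\lambda$ is homogeneous of degree one. Hence
\[
\cL=w^{-2}+\kappa\lambda''
\]
is invertible on $C(K)$, satisfies $\cL w=1/w$, and obeys $0<\cL^{-1}\le w^2$ on $L^2(\rho)$.

Denote the product in $L^2(\rho)$ by $(\cdot,\cdot)$. The linearisation of \eqref{sys} in $(w,\kappa)$ is invertible, since $(a,\cL^{-1}a)>0$. So the solution continues analytically near each $t\in[0,r_g^2]$, with $\cL\dot w=-1-\dot\kappa a$ and $(a,\dot w)=0$. This gives
\begin{equation}\label{dens}
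-\dot\kappa=\frac{(a,\cL^{-1}1)}{(a,\cL^{-1}a)} .
\end{equation}
We evaluate $(a,w)$ in two ways, using $w=\cL^{-1}(t+\kappa a)$ and $w=w^2(t+\kappa a)$. Subtracting,
\[
t\,\big[(a,\cL^{-1}1)-(a,w^2)\big]=\kappa\,\big[(a,w^2a)-(a,\cL^{-1}a)\big]\ge0 .
\]
For $t>0$ it follows that
\[
(a,\cL^{-1}1)\ge(a,w^2)\ge(a,w^2a)\ge(a,\cL^{-1}a),
\]
so $-\dot\kappa\ge1$. In particular each local branch has $\kappa\ge0$ for $t\le r_g^2$, and by (a) it is the optimal one. Thus $F$ is analytic on $[0,r_g^2]$ and $\pi\sigma=F'=-\dot\kappa\ge1$.

At $t=r_g^2$ we have $\kappa=0$, $\cL=r_g^4$ and $a=r_g^2|\psi|^2$, so \eqref{dens} reduces to \eqref{jump}. This proves (c).

\section{2D distribution at weak coupling}

\begin{theorem}\label{thm:weak}
As $g\to0$, uniformly in $0\le r\le r_g$,
\[
r_g^2=1-\frac{g^2}2+\frac{3g^4}2+O(g^6),\qquad
\mu_g(|\zeta|\le r)=\frac{r^2}{r_g^2}\Big[1+\frac{g^4}4\Big(1-\frac{r^2}{r_g^2}\Big)+O(g^6)\Big].
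\]
\end{theorem}

\begin{proof}
Equation \eqref{loop} with $h=x$ and $h=x^3$ gives
\[
2m_2=\iint|S|^2d\rho\,d\rho=1-g^2+\tfrac72g^4+O(g^6),\qquad m_4=\tfrac12+O(g^2).
\]
The eigenvalues $s_1>s_2>\dots$ of $T_1$ obey $\sum s_j=1$ and $\sum s_j^2=2m_2$. For $x\in K$ the vector $e_x$ lies within $O(g)$ of $e_0$, and within $O(g^2)$ of the span of $e_0$ and $pe_0$. Hence $1-s_1=O(g^2)$ and $\sum_{j\ge3}s_j=O(g^4)$. Therefore $s_1^2+(1-s_1)^2=2m_2+O(g^6)$, which gives the stated value of $s_1=r_g^2$.

By uniqueness $w=w_t$ is even. Put $\bar w=\int w\,d\rho$. For any even positive weight, $T_w$ is real and $T_w/\bar w=|e_0\rangle\langle e_0|+O(g^2)$. Its top eigenvector can be taken real and equal to $e_0+O(g^2)$, so that $a=1-g^2x^2+O(g^4)$. The conditions \eqref{sys} then give $t+\kappa=1+O(g^2)$ and
\[
w=\bar w(1+d),\qquad d=\kappa g^2(x^2-m_2)+O(g^4),\qquad\int d\,d\rho=0 .
\]
We compute $\lambda(1+d)$ by perturbing $T_1$. The operator $T_d$ couples the top eigenvector of $T_1$ to its complement with strength $O(g^3)$, and the spectral gap is of order one. So the first order is accurate to $O(g^6)$:
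\[
\lambda(1+d)=r_g^2-\kappa g^4(m_4-m_2^2)+O(g^6)=r_g^2\big(1-\tfrac14\kappa g^4+O(g^6)\big).
\]
Finally $\bar w=1/\lambda(1+d)$, $F=t\bar w$ and $\kappa=1-F$ give the result.
\end{proof}

\section{2D distribution at strong coupling}

The natural radius and small parameter are
\[
R=\Big(\frac{3\pi}{2g}\Big)^{1/3},\qquad\eps=\frac1{gR}=\frac{2R^2}{3\pi}.
\]
Our Fourier convention is $v(y)=(2\pi)^{-1/2}\int e^{-iky}\hat v(k)\,dk$. For $v\in L^2(\mathbb R)$ with $\hat v$ supported in $k\ge0$, define
\[
Q(v)=\int y^2|v|^2dy+\int_0^\infty k|\hat v|^2dk .
\]
If $Q(v)<\infty$ then $\hat v\in H^1(\mathbb R)$, which forces $\hat v(0)=0$. So $Q$ is the quadratic form of $-d^2/dk^2+k$ on the half line with a Dirichlet condition. Its lowest eigenvalue is $\alpha=2.338\ldots$, where $-\alpha$ is the first zero of ${\rm Ai}$. The normalised ground state is $\hat v_*(k)={\rm Ai}(k-\alpha)/{\rm Ai}'(-\alpha)$ for $k\ge0$.

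\begin{theorem}\label{thm:strong}
The following hold as $g\to\infty$.

\noindent{\rm(a)} Uniformly for $\tau$ in compact subsets of $(0,1)$,
\begin{equation}\label{bulk}
U(R^2\tau)=\log(R^2\tau)+\int_\tau^1\frac{(1-\tau')^{3/2}}{\tau'}\,d\tau'-\frac{3(1-\tau)}{2\pi}\,\eps\log\frac1\eps+o\Big(\eps\log\frac1\eps\Big).
\end{equation}
Consequently, as a distribution in $\zeta/R$ on $0<|\zeta|<R$,
\begin{equation}\label{bulkdens}
\sigma(r)=\frac g{\pi^2}\sqrt{R^2-r^2}+\frac1{\pi^3}\log(gR)+o(\log g).
\end{equation}

\noindent{\rm(b)} The radius and the boundary density are
\begin{equation}\label{edge}
r_g^2=R^2\big(1-\alpha\eps^{2/3}+o(\eps^{2/3})\big),\qquad
\sigma(r_g)=\frac{3\,\eps^{1/3}}{4\pi R^2\|v_*\|_4^4}\,(1+o(1)).
\end{equation}

\noindent{\rm(c)} For every real $E$ the functional
\begin{equation}\label{layer}
J(v)=E\|v\|_2^2-Q(v)-\tfrac12\|v\|_4^4
\end{equation}
has a maximiser $v_E$. Its modulus is unique, and it is non-zero exactly when $E>\alpha$. Moreover
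\[
\mu_g\big(|\zeta|^2>R^2(1-E\eps^{2/3})\big)=\tfrac34\,\eps\,\|v_E\|_2^2+o(\eps).
\]
\end{theorem}

\subsection{Rescaling}

Put $x=Rs$, $t=R^2\tau$ and $u(s)=A_\varphi(Rs)/R$. Let $q$ be $\frac43$ times the law of $s$ under $\rho$, which we write as a density. Then $\hat u(\xi)=\sqrt{2\pi}\,(\eps/R)\,e^{-\eps\xi/2}\varphi(\eps\xi)$ is supported in $\xi\ge0$, and
\[
\cN(u):=\int_0^\infty e^{\eps\xi}|\hat u|^2d\xi=\tfrac43\|\varphi\|^2 .
\]
Theorem \ref{thm:main} becomes
\begin{equation}\label{scaled}
U-\log t=\tfrac34\max_u\cJ(u),\qquad\cJ(u)=\int q\log\Big(1+\frac{|u|^2}\tau\Big)ds-\cN(u),\qquad
\frac{r_g^2}{R^2}=\max_u\frac{\int q|u|^2ds}{\cN(u)} .
\end{equation}
At the maximiser of $\cJ$ we have $\cN=\frac43(1-F)$.

We need only one estimate on $\rho$, which is proved in appendix B. Let $q_0=(1-s^2)_+$ be the parabolic distribution of \cite{BHH}, and let $\|h\|_{1/2}^2=\int|\xi||\hat h|^2d\xi$.

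\begin{lemma}\label{lem:par}
For bounded continuous $h\in H^{1/2}(\mathbb R)$,
\[
\Big|\int h\,(q-q_0)\,ds\Big|\le2\eps\big(\|h\|_2^2+\eps\|h\|_{1/2}^2\big)^{1/2}.
\]
\end{lemma}

We will use the formula $\|h\|_{1/2}^2=\frac1{2\pi}\iint|h(s)-h(s')|^2(s-s')^{-2}ds\,ds'$. It shows that composing $h$ with a Lipschitz function multiplies this seminorm by at most the Lipschitz constant.

\subsection{The bulk}

The function $\log(1+|u|^2/\tau)$ is Lipschitz in $u$. By Lemma \ref{lem:par}, replacing $q$ by $q_0$ changes $\cJ$ by $O(\eps)$ whenever $\cN(u)$ is bounded.

Put $s_0=\sqrt{1-\tau}$. The pointwise maximiser of $q_0\log(1+n/\tau)-n$ over $n\ge0$ is $n_0=(s_0^2-s^2)_+$. Let $\cJ_0$ be the integral of the maximum. Then $\frac34\partial_\tau\cJ_0=-s_0^3/\tau$, so $\frac34\cJ_0$ is the integral in \eqref{bulk}. We must show that
\begin{equation}\label{goal}
\max\cJ=\cJ_0-\frac{2s_0^2}\pi\,\eps\log\frac1\eps+o\Big(\eps\log\frac1\eps\Big).
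\end{equation}

Let $P_b(s)=b/\pi(b^2+s^2)$ be the Poisson kernel. We use two standard facts about the Hardy space of functions with spectrum in $\xi\ge0$ \cite{Garnett}. First, $\log|P_b*u|\le P_b*\log|u|$. Second, if $n>0$ is integrable and $\log n$ is Poisson integrable, there is an outer function with squared modulus $n$, for which equality holds.

\paragraph{Upper bound.}
Let $u$ be the maximiser and $n=|u|^2$. Fix a small $\gamma>0$ and put
\[
I=\{|s|<s_0-\gamma\},\qquad O=\{|s|>s_0+\gamma\},\qquad\omega(s)=\frac1{2\pi}\int_O\frac{ds'}{(s-s')^2}.
\]
For $L>0$, Jensen's inequality applied to $e^{L1_O}n$ gives
\[
|P_b*u|^2\le e^{-LP_b*1_O}\big(P_b*n+e^LP_b*(1_On)\big).
\]
Use this on $I$, and use $|P_b*u|^2\le P_b*n$ elsewhere. Then
\[
\|u\|_2^2-\|P_b*u\|_2^2\ge\int_I\big(1-e^{-LP_b*1_O}\big)P_b*n-e^L\int_IP_b*(1_On).
\]
Dividing by $2b$ and letting $b\to0$,
\begin{equation}\label{leak}
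\int\xi|\hat u|^2d\xi\ge L\int_I\omega n-\frac{e^L}{4\pi\gamma}\int_On .
\end{equation}

On $O$ we have $q_0\log(1+n/\tau)-n\le-cn$ with $c=1-\sup_Oq_0/\tau>0$. Choose $e^L=4\pi\gamma c/\eps$, and insert \eqref{leak} into $\cN\ge\int n+\eps\int\xi|\hat u|^2$. The region $O$ then contributes nothing positive to $\cJ$. Maximising pointwise on its complement gives
\[
\max\cJ\le\cJ_0-\eps L\int_I\omega n_0+O(\eps).
\]
Here $L=\log(1/\eps)+O(1)$. As $\gamma\to0$, $\omega n_0$ increases to $s_0/\pi$ on $|s|<s_0$. This proves the upper bound in \eqref{goal}.

\paragraph{Lower bound.}
Take $n=n_0+\eps/(1+s^2)$, and let $u$ be $P_{\eps/2}$ convolved with the outer function of squared modulus $n$. Then $\cN(u)=\int n_0+\pi\eps$ and $\log|u|^2=P_{\eps/2}*\log n$. The function $\ell\mapsto\log(1+e^\ell/\tau)$ is convex. Its tangent at $\ell=\log n$ gives
\[
\cJ(u)\ge\cJ_0+\int m\,(P_{\eps/2}*\log n-\log n)\,ds-O(\eps),\qquad m=\frac{q_0n}{\tau+n}.
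\]
Write $m=n_0+\eps m_1$, where $0\le m_1\le1$ is supported in $[-1,1]$. Also write
\[
\log n=(\log\eps)1_{|s|>s_0}+\ell,\qquad|\ell|\le1+\log(1+s^2)+|\log n_0|1_{|s|<s_0}.
\]
The term $\eps m_1$ contributes $O(\eps)$ against $\ell$. It contributes $o(\eps\log\frac1\eps)$ against the step function, because the smoothed step converges to the step in $L^1$.

For the term $n_0$, move the convolution onto $n_0$ and use
\[
P_{\eps/2}*n_0-n_0=-\int_0^{\eps/2}P_b*n_1\,db,\qquad
n_1(s)=\frac1\pi\Big(4s_0-2s\log\Big|\frac{s+s_0}{s-s_0}\Big|\Big),
\]
where $\hat n_1=|\xi|\hat n_0$. The function $n_1$ has only logarithmic singularities and decays as $s^{-2}$, so $\ell$ contributes $O(\eps)$. Since $\int_{|s|>s_0}n_1=-4s_0^2/\pi$, the step function contributes
\[
\frac\eps2\Big(\frac{4s_0^2}\pi+o(1)\Big)\log\eps .
\]
This proves \eqref{goal}.

All the estimates are locally uniform in $\tau$, so \eqref{bulk} follows. Applying $(\pi R^2)^{-1}\partial_\tau\tau\partial_\tau$ to it, and using $3\eps/2\pi^2R^2=\pi^{-3}$, gives \eqref{bulkdens}.

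\subsection{The boundary}

Put $\delta=\eps^{2/3}$, $s=\sqrt\delta\,y$ and $u(s)=\sqrt\delta\,v(y)$, and regard $q,q_0$ as functions of $y$. Define
\[
\cM(v)=\int_0^\infty\frac{e^{\delta k}-1}\delta|\hat v|^2dk,\qquad
\cP(v)=\int\min(y^2,\delta^{-1})|v|^2dy,\qquad
\cN_\delta=\|v\|_2^2+\delta\cM .
\]
Then $\cN(u)=\eps\cN_\delta(v)$ and $\int q_0|v|^2dy=\|v\|_2^2-\delta\cP$. Lemma \ref{lem:par} becomes
\begin{equation}\label{parY}
\Big|\int h\,(q-q_0)\,dy\Big|\le2\delta^{5/4}\big(\|h\|_2^2+\delta\|h\|_{1/2}^2\big)^{1/2}.
\end{equation}
The Cauchy--Schwarz and Gagliardo--Nirenberg inequalities give
\[
\|v\|_\infty^2\le\frac{\cN_\delta}{2\pi\delta},\qquad\|v\|_{1/2}^2\le\cM,\qquad\|v\|_4^4\le C\cN_\delta\cM .
\]
So if $\Psi$ is $1$-Lipschitz and $\Psi(0)=0$,
\begin{equation}\label{err}
\Big|\int\Psi(|v|^2)(q-q_0)\,dy\Big|\le C\delta^{5/4}(\cN_\delta+\cM).
\end{equation}

We pass to the limit $\delta\to0$ using two facts.
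\begin{enumerate}
\item[(i)] A sequence with $\cN_\delta+\cM+\cP$ bounded is bounded in $H^{1/2}$ and tight in $L^2$. By Rellich's theorem a subsequence converges in $L^2\cap L^4$. Its limit satisfies $Q\le\liminf(\cM+\cP)$, by Fatou's lemma.
\item[(ii)] For fixed $\hat v\in C_c^\infty(0,\infty)$ we have $\cM+\cP\to Q$ and $\cN_\delta\to\|v\|_2^2$. Such functions are dense in the form domain of $Q$, which embeds in $L^4$.
\end{enumerate}

\paragraph{Radius and boundary density.}
By \eqref{scaled} and \eqref{err},
\[
\frac{1-r_g^2/R^2}\delta=\min_{\cN_\delta=1}\Big\{\cM+\cP+O\big(\delta^{1/4}(1+\cM)\big)\Big\}.
\]
By (i) and (ii) the right side tends to $\alpha$. Since the ground state of $Q$ is simple, the minimiser $v$ tends to $v_*$ in $L^2\cap L^4$, up to a phase.

The eigenfunction $\psi$ is proportional to $v$, so
\[
\int|\psi|^4d\rho=\frac4{3\sqrt\delta}\,\frac{\int q|v|^4dy}{(\int q|v|^2dy)^2}.
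\]
The integral in the denominator tends to one. In the numerator, take $h=|v|^4$ in \eqref{parY}. Then $\|h\|_2=\|v\|_8^4=O(1)$ and $\|h\|_{1/2}\le4\|v\|_\infty^3\|v\|_{1/2}=O(\delta^{-3/2})$. Replacing $q$ by $q_0$ therefore costs $O(\delta^{1/4})$, and the numerator tends to $\|v_*\|_4^4$. With \eqref{jump} this proves (b).

\paragraph{Profile.}
Let $\tau=1-\delta E$ and $\beta(x)=x-\log(1+x)$. By \eqref{err},
\begin{equation}\label{Jdelta}
\delta^{-5/2}\cJ=\frac{E\|v\|_2^2-\cP}\tau-\cM-\frac1{\delta^2}\int q_0\,\beta\Big(\frac{\delta|v|^2}\tau\Big)dy+O\big(\delta^{1/4}(\cN_\delta+\cM)\big).
\end{equation}
At the maximiser $v_\delta$ this is non-negative. Hence
\[
\cM+\cP+\frac1{\delta^2}\int q_0\,\beta\Big(\frac{\delta|v_\delta|^2}\tau\Big)dy\le C_E\|v_\delta\|_2^2 .
\]
In particular, half of $\int|v_\delta|^2$ lies in $|y|\le Y=\sqrt{2C_E}$, where $q_0\ge\frac12$ for small $\delta$. Put $x=\delta\|v_\delta\|_2^2/4Y\tau$. Jensen's inequality on this interval gives $\beta(x)\le C\delta x$. Since $\beta(x)\ge x^2/2(1+x)$, we get $x=O(\delta)$. Thus $\cN_\delta+\cM+\cP$ is bounded.

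Apply (i), (ii) and Fatou's lemma to \eqref{Jdelta}. They show that every limit point $v$ of $v_\delta$ maximises $J$. Along the corresponding subsequence,
\[
(1-F)/\eps=\tfrac34\cN_\delta(v_\delta)\to\tfrac34\|v\|_2^2 .
\]
The maximum of $J$ is positive exactly when $E>\alpha$.

It remains to show that $|v|$ is unique. The condition $\lambda(w_t)\le1$ says that
\[
\int\frac{q|\chi|^2}{\tau+\delta|v_\delta|^2}\,dy\le\cN_\delta(\chi)\qquad\text{for all }\chi .
\]
Take $\hat\chi\in C_c^\infty(0,\infty)$, and use $(\tau+\delta|v_\delta|^2)^{-1}\ge\tau^{-1}-\delta|v_\delta|^2/\tau^2$ together with \eqref{parY}. At order $\delta$ we obtain
\[
E\|\chi\|_2^2-Q(\chi)\le\int|v|^2|\chi|^2dy ,
\]
which extends to the whole form domain. Therefore
\[
J(\chi)\le\tfrac12\|v\|_4^4-\tfrac12\big\||\chi|^2-|v|^2\big\|_2^2 .
\]
Stationarity of $J$ under rescaling of $v$ gives $J(v)=\frac12\|v\|_4^4$. Every maximiser thus has modulus $|v|$, and (c) is proved.

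\section{Discussion}

We have determined the two dimensional eigenvalue distribution of Hoppe's model at every coupling, and we can now compare it with the lift of \cite{FO}. At weak coupling the two differ already at leading order: the lift fills a disk of radius $\sqrt2$, while the eigenvalues fill the unit disk.

At strong coupling both tend to the hemisphere, but they approach it differently. In the bulk, the correction to the one-matrix distribution is of relative order $\eps$ by Lemma \ref{lem:par}, so the lift misses the logarithm in \eqref{bulkdens}. The lift extends to $R-O(g^{-1}\log g)$ \cite{FO}, whereas the eigenvalues stop at
\[
r_g=\Big(\frac{3\pi}2\Big)^{1/3}g^{-1/3}-\frac\alpha2\Big(\frac{3\pi}2\Big)^{1/9}g^{-7/9}+o(g^{-7/9}).
\]
The boundary value of the lift reported in \cite{FO} grows as $g^{1/3}$, up to a logarithm. The true boundary density grows as $g^{4/9}$. A simulation of the eigenvalues of $\Phi$ at large finite $g$ should therefore be compared with Theorem \ref{thm:strong}.

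Throughout, $N\to\infty$ is taken before any limit in $g$. We have not solved \eqref{opt} or the boundary problem \eqref{layer} in closed form. Since $\rho$ itself is expressible through elliptic integrals, it would be interesting to know whether $r_g$ is too.

\appendix
\section{Absence of outliers}

We follow the characteristic polynomial method of \cite{BCG}. It was applied to non-negative variance profiles in \cite{HL,Han}, where the permanent formula used below can be found. Let
\[
c_N(z)=\det(1-z\Phi),\qquad S_N=\big(S(x_i,x_j)/N\big)_{i,j}.
\]
The matrix $S_N$ is non-negative with trace one. Its norm equals $\|\int|e_x\rangle\langle e_x|\,d\rho_N\|$, which is a weakly continuous function of $\rho_N$. So for each $\gamma>0$, the event $\|S_N\|>r_g^2+\gamma$ has probability at most $e^{-cN^2}$.

Distinct monomials in the expansion of $c_N$ are orthogonal under \eqref{wick}. Hence
\[
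\EE|c_N(z)|^2=\EE\sum_{I\subset\{1,\dots,N\}}|z|^{2|I|}\operatorname{per}(S_N)_I ,
\]
where $(S_N)_I$ is the principal submatrix. The permanents with $|I|=k$ are among the diagonal entries of the $k$-th symmetric power of $S_N$, all of which are non-negative. When $|z|^2\|S_N\|<1$ the sum is therefore at most
\[
\det(1-|z|^2S_N)^{-1}\le\exp\frac{|z|^2}{1-|z|^2\|S_N\|}.
\]
In every case it is at most $(N+1)\max(1,|z|)^{2N}$, which is harmless on an event of probability $e^{-cN^2}$. Thus $\EE|c_N|^2$ is bounded, locally uniformly in $|z|<1/r_g$. By Montel's theorem the $c_N$ are tight as random analytic functions on that disk.

Next consider a joint moment of the traces $\tr\Phi^j$ and their conjugates. No trace can be contracted only with itself, and components joining three or more traces are suppressed by powers of $N$. Only planar pairings of $\tr\Phi^j$ with $\tr\Phi^{\dagger j}$ survive. There are $j$ of them, each of weight $\tr S_N^j\to\tr T_1^j$. So the traces converge jointly to independent centred complex Gaussians $\xi_j$, with
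\[
\EE|\xi_j|^2=j\tr T_1^j\le j\,r_g^{2j-2}.
\]

The Taylor coefficients of $c_N$ are fixed polynomials in these traces. Therefore $c_N$ converges in law to $\exp(-\sum_j\xi_jz^j/j)$, which has no zeros in $|z|<1/r_g$. With probability tending to one, $\Phi$ then has no eigenvalue of modulus greater than $r_g+\gamma$. The matching lower bound holds because $\mu_g$ has positive density up to $r_g$.

\section{The 1D distribution at strong coupling}

We prove Lemma \ref{lem:par}. In the variables of section 5.1,
\[
\mathcal I=\tfrac34R^2\Big[\int s^2q+\tfrac12\int q\,(\Xi_\eps*q)\Big],\qquad
\Xi_\eps(s)=\frac1{2\pi\eps}\log\Big(1+\frac{\eps^2}{s^2}\Big)=\frac1\eps\int_0^\eps P_b(s)\,db .
\]
Convolution with $\Xi_\eps$ has the Fourier multiplier
\[
\varkappa(\xi)=\frac{1-e^{-\eps|\xi|}}{\eps|\xi|},\qquad\frac1{1+\eps|\xi|}\le\varkappa\le1 .
\]

Put $d=q-q_0$, which has total mass zero. Since $q$ is the minimiser, $\int(s^2+\Xi_\eps*q)\,d\le0$. Since $s^2+q_0\ge1$, with equality on the support of $q_0$, we also have $\int(s^2+q_0)\,d\ge0$. Subtracting,
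\[
\int\varkappa|\hat d|^2d\xi\le\int(1-\varkappa)|\hat q_0||\hat d|\,d\xi .
\]
The bounds on $\varkappa$ imply $(1-\varkappa)^2/\varkappa\le\eps^2\xi^2$. By Cauchy--Schwarz,
\[
\int\varkappa|\hat d|^2d\xi\le\eps^2\|q_0'\|_2^2=\tfrac83\eps^2 .
\]
A second use of Cauchy--Schwarz, with $1/\varkappa\le1+\eps|\xi|$, proves the lemma for smooth $h$. The general case follows by mollifying $h$.

\begin{thebibliography}{99}
\bibitem{Hoppe} J.~Hoppe, \emph{Quantum theory of a massless relativistic surface and a two-dimensional bound state problem}, PhD thesis, MIT (1982).
\bibitem{KKN} V.~A.~Kazakov, I.~K.~Kostov and N.~Nekrasov, \emph{D-particles, matrix integrals and KP hierarchy}, Nucl.\ Phys.\ B 557 (1999) 413, hep-th/9810035.
\bibitem{BHH} D.~Berenstein, M.~Hanada and S.~A.~Hartnoll, \emph{Multi-matrix models and emergent geometry}, JHEP 02 (2009) 010, arXiv:0805.4658.
\bibitem{OF} D.~O'Connor and V.~G.~Filev, \emph{Near commuting multi-matrix models}, JHEP 04 (2013) 144, arXiv:1212.4818.
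\bibitem{GMV} A.~Guerrieri, H.~Murali and P.~Vieira, \emph{Universality of heavy operators in matrix models}, JHEP 02 (2026) 074, arXiv:2507.21207.
\bibitem{MV} H.~Murali and P.~Vieira, \emph{What is the simplest holographic matrix model?}, arXiv:2608.14781.
\bibitem{FO} V.~G.~Filev and D.~O'Connor, \emph{Multi-matrix models at general coupling}, J.\ Phys.\ A 46 (2013) 475403, arXiv:1304.7723.
\bibitem{FRSZ} J.~Feinberg, R.~Riser, R.~Scalettar and A.~Zee, \emph{Flowing to normality and the fate of the single ring theorem}, arXiv:2606.15791.
\bibitem{Girko} V.~L.~Girko, \emph{Circular law}, Theory Probab.\ Appl.\ 29 (1985) 694.
\bibitem{FZ} J.~Feinberg and A.~Zee, \emph{Non-Hermitean random matrix theory: method of hermitization}, cond-mat/9703087.
\bibitem{CHNR} N.~A.~Cook, W.~Hachem, J.~Najim and D.~Renfrew, \emph{Non-Hermitian random matrices with a variance profile (I)}, arXiv:1612.04428.
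\bibitem{AEK} J.~Alt, L.~Erd\H{o}s and T.~Kr\"uger, \emph{Local inhomogeneous circular law}, arXiv:1612.07776.
\bibitem{AK} J.~Alt and T.~Kr\"uger, \emph{Inhomogeneous circular law for correlated matrices}, arXiv:2005.13533.
\bibitem{Kargin} V.~Kargin, \emph{Fuglede--Kadison determinants of shifted matrix semicircles}, arXiv:2610.15180.
\bibitem{GZ} D.~Garc\'ia-Zelada, \emph{A large deviation principle for empirical measures on Polish spaces: application to singular Gibbs measures}, Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.\ 55 (2019) 1377.
\bibitem{GMS} A.~Guionnet and \'E.~Maurel-Segala, \emph{Matrix models at low temperature}, arXiv:2210.05239.
\bibitem{Garnett} J.~B.~Garnett, \emph{Bounded Analytic Functions}, Academic Press (1981), chapter II.
\bibitem{BCG} C.~Bordenave, D.~Chafa\"i and D.~Garc\'ia-Zelada, \emph{Convergence of the spectral radius of a random matrix through its characteristic polynomial}, arXiv:2012.05602.
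\bibitem{HL} W.~Hachem and M.~Louvaris, \emph{On the spectral radius and the characteristic polynomial of a random matrix with independent elements and a variance profile}, arXiv:2501.03657.
\bibitem{Han} Y.~Han, \emph{Spectral radius concentration for inhomogeneous random matrices with independent entries}, arXiv:2501.01079.
\end{thebibliography}

\end{document}
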